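\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\hB}{\widehat B}
\newcommand{\ab}{{\alpha,\beta}}
\newcommand{\LT}[2]{L^{#1}(0,T;#2)}
\newcommand{\HT}[1]{H^1(0,T;#1)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\begin{document}

\title{Short proofs of the two relaxation limits\\
for a Cahn--Hilliard type tumor growth system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard type system for tumor growth with two relaxation
coefficients. Colli, Gilardi, Rocca and Sprekels studied the limits in which one
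coefficient vanishes and the other stays fixed. They proved convergence,
uniqueness for the limit problems, and error estimates of order $1/2$. We give a
short proof of all these results. In each limit, one unknown is a Lipschitz
function of the others up to a small remainder, and the others solve second order
parabolic equations. Two solutions can then be compared by a plain $L^2$ estimate.
The argument also gives stronger norms and the optimal smallness condition in the
first limit, and it extends to nonconstant proliferation functions in the second.
\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{align}
&\alpha\dt\mu+\dt\phi-\Delta\mu=p(\phi)(\sigma-\mu),\label{I1}\\
&\mu=\beta\dt\phi-\Delta\phi+F'(\phi),\label{I2}\\
&\dt\sigma-\Delta\sigma=-p(\phi)(\sigma-\mu),\label{I3}
\end{align}
posed in a bounded domain of $\R^3$ with homogeneous Neumann conditions and
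initial data $\mu_0,\phi_0,\sigma_0$. It is a relaxed form of the tumor growth
model of \cite{HZO}. Here $\phi$ distinguishes tumorous from healthy tissue, $\mu$
is the chemical potential, $\sigma$ is the nutrient concentration, and $p\ge0$ is
the proliferation function. The potential $F$ is the sum of a convex, possibly
singular function and a function whose derivative has Lipschitz constant~$L$.

Well-posedness for $\alpha,\beta>0$ and the joint limit $\alpha,\beta\searrow0$
are treated in \cite{CGH,CGRS1}. The two separate limits are the content of
\cite{CGRS2}, and they were later studied for fractional operators in \cite{CGS}.
Our aim is a simpler proof of the four theorems of \cite{CGRS2}.

\paragraph{The limit $\beta\searrow0$.}
In \cite{CGRS2}, convergence comes from the Aubin--Lions lemma followed by a Cauchy
argument. The error estimate is a separate, longer computation in a dual norm,
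which requires $(1+L)^2\alpha<1$. We work instead with $\eta=\alpha\mu+\phi$, for
which \eqref{I1}--\eqref{I2} read
\[
\dt\eta-\alpha^{-1}\Delta\eta=-\alpha^{-1}\Delta\phi+p(\phi)(\sigma-\mu),
\qquad
\phi-\alpha\Delta\phi+\alpha F'(\phi)=\eta-\alpha\beta\dt\phi .
\]
If $\alpha L<1$, the second equation makes $\phi\in H^1(\Omega)$ a Lipschitz
function of its right-hand side in $L^2(\Omega)$. So $\eta$ and $\sigma$ solve heat
equations with Lipschitz sources. One Gronwall estimate then gives strong
convergence, uniqueness and the rate together.

The ingredients have precedents. The elliptic inequality for $\phi$ is the one
behind the Cauchy argument in \cite[Sect.~3]{CGRS2} and in \cite{CGS}; the
simplification is to insert it in the equation for $\eta$. For $\beta=0$ and $p=0$,
the system for $(\eta,\phi)$ is the model of Duda, Sarmiento and Fried \cite{DSF},
whose parabolic--elliptic structure is exploited under the condition $\alpha L<1$
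in \cite{CGGGR}. Kurima \cite{Kur} avoided the Aubin--Lions lemma for a variant of
\eqref{I1}--\eqref{I3}, in order to cover unbounded domains.

\paragraph{The limit $\alpha\searrow0$.}
The error estimate of \cite{CGRS2} rests on a bound for $\dt\mu$, obtained by
formally differentiating \eqref{I2} in time. We differentiate no equation.
Eliminating $\dt\phi$ between \eqref{I1} and \eqref{I2} shows that $\mu$ relaxes, on
the time scale $\alpha$, to an explicit function $M(\phi,\sigma)$. A Lipschitz
estimate for $M$ is then used twice. Applied at two times, it shows that
$\mu-M(\phi,\sigma)$ is of order $\alpha^{1/2}$. Applied to two solutions, it closes
the $L^2$ estimate for \eqref{I2}--\eqref{I3}. Writing a viscous Cahn--Hilliard
equation as a nonlocal equation of lower order is classical (see \cite{NCP,ES}).
Measuring the distance of a fast variable from its quasi-steady value goes back to
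Tikhonov \cite{Tik}.

\paragraph{Plan of the paper.}
Section~\ref{S2} contains the statements and the energy bounds common to both
limits. Sections~\ref{S3} and~\ref{S4} treat $\beta\searrow0$ and
$\alpha\searrow0$. The only result on the system that we quote is well-posedness
for $\alpha,\beta>0$, which defines the family of solutions under study.

\section{Statement of the problem and results}\label{S2}

Let $\Omega\subset\R^3$ be a bounded, connected open set with smooth boundary, let
$T>0$, and put $Q:=\Omega\times(0,T)$ and
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\text{ on }\partial\Omega\}.
\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H$,
$\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|_*$ for that of
$V^*\supset H$. The following assumptions, those of \cite{CGRS2}, hold throughout:
\begin{align}
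&p:\R\to[0,+\infty)\text{ is bounded and Lipschitz continuous},\label{hp}\\
&\hB:\R\to[0,+\infty]\text{ is convex, proper and lower semicontinuous},\\
&0\le\widehat\pi\in C^1(\R),\text{ and }\pi:=\widehat\pi'
  \text{ has Lipschitz constant }L,\\
&\mu_0,\sigma_0\in H,\qquad\phi_0\in V,\qquad F(\phi_0)\in L^1(\Omega),\label{hdata}
\end{align}
where $F:=\hB+\widehat\pi$. We set $B:=\partial\hB$.

As in \cite{CGS}, one definition covers all the problems. Let
$\alpha,\beta\in[0,1)$ with $\alpha+\beta>0$. Given $(\mu,\phi,\sigma,\xi)$, put
\[
\eta:=\alpha\mu+\phi,\qquad R:=p(\phi)(\sigma-\mu).
\]
The quadruplet is a \emph{solution of} $(P_\ab)$ if
\begin{gather*}
\mu\in\LT2V,\qquad\phi\in\LT\infty V\cap\LT2W,\qquad\xi\in\LT2H,\\
\eta,\sigma\in\HT{V^*}\cap\LT2V,\qquad\beta\phi\in\HT H,
\end{gather*}
and, for all $v\in V$ and almost all times,
\begin{align}
&\langle\dt\eta,v\rangle+(\nabla\mu,\nabla v)=(R,v),\label{E1}\\
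&\mu=\dt(\beta\phi)-\Delta\phi+\xi+\pi(\phi),\quad\xi\in B(\phi)
  \quad\text{a.e. in }\Omega,\label{E2}\\
&\langle\dt\sigma,v\rangle+(\nabla\sigma,\nabla v)=-(R,v),\label{E3}\\
&\eta(0)=\alpha\mu_0+\phi_0,\qquad(\beta\phi)(0)=\beta\phi_0,\qquad
  \sigma(0)=\sigma_0.\label{E4}
\end{align}
By the usual embeddings, $\eta,\sigma\in C^0([0,T];H)$, and $\phi\in C^0([0,T];V)$
if $\beta>0$. If $\alpha>0$, then $\mu=(\eta-\phi)/\alpha\in\LT\infty H$. If both
coefficients are positive, then $\mu\in\HT{V^*}$ and $\mu(0)=\mu_0$. We thus
recover the three notions of solution used in \cite{CGRS2}.

\begin{theorem}[{\cite[Thm.~2.2]{CGRS1}}]
For $\alpha,\beta\in(0,1)$, problem $(P_\ab)$ has exactly one solution
$(\mu_\ab,\phi_\ab,\sigma_\ab,\xi_\ab)$.
\end{theorem}

The four theorems below contain the corresponding ones of \cite{CGRS2}. The letter
$c$ denotes constants that depend only on $\Omega$, $T$, the nonlinearities, the
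norms of the data in \eqref{hdata}, and the coefficient that is kept fixed. They
never depend on the coefficient that tends to zero.

\begin{theorem}\label{TB1}
Fix $\alpha\in(0,1)$ with $\alpha L<1$. Then $(P_{\alpha,0})$ has a solution
$(\mu_\alpha,\phi_\alpha,\sigma_\alpha,\xi_\alpha)$ such that, with
$\eta_\alpha:=\alpha\mu_\alpha+\phi_\alpha$ and as $\beta\searrow0$,
\begin{align*}
&\mu_\ab\to\mu_\alpha&&\text{weakly star in }\LT\infty H\cap\LT2V,\\
&\phi_\ab\to\phi_\alpha&&\text{weakly star in }\LT\infty V\cap\LT2W,\\
&\sigma_\ab\to\sigma_\alpha,\quad\eta_\ab\to\eta_\alpha
  &&\text{weakly in }\HT{V^*}\cap\LT2V,\\
&\xi_\ab\to\xi_\alpha&&\text{weakly in }\LT2H,\\
&\beta\phi_\ab\to0&&\text{strongly in }\HT H\cap\LT2W.
\end{align*}
\end{theorem}

\begin{theorem}\label{TB2}
Fix $\alpha\in(0,1)$ with $\alpha L<1$. Then the solution of $(P_{\alpha,0})$ is
unique, and for all $\beta\in(0,1)$
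\begin{multline*}
\|\mu_\ab-\mu_\alpha\|_{\LT2V}+\|\phi_\ab-\phi_\alpha\|_{\LT2V}\\
+\|\eta_\ab-\eta_\alpha\|_{\LT\infty H}
+\|\sigma_\ab-\sigma_\alpha\|_{\LT\infty H\cap\LT2V}\le c\,\beta^{1/2}.
\end{multline*}
\end{theorem}

\begin{remark}
In \cite{CGRS2} the error in $\mu$ is measured in $\LT2H$, and that in
$\eta+\sigma$ in $\LT\infty{V^*}$. Both bounds follow from Theorem~\ref{TB2}. The
condition on $\alpha$ cannot be relaxed, since the example in
\cite[Sect.~2]{CGRS2} shows that uniqueness may fail when $\alpha L=1$.
\end{remark}

For the second limit, let $B^0(r)$ be the element of least modulus of $B(r)$, and
assume that for some constant $C_B$
\begin{equation}\label{growth}
\hB\text{ is finite on }\R\quad\text{and}\quad
|B^0(r)|\le C_B\bigl(\hB(r)+1\bigr)\quad\text{for all }r\in\R.
\end{equation}

\begin{theorem}\label{TA1}
Fix $\beta\in(0,1)$ and assume \eqref{growth}. Every sequence $\alpha\searrow0$ has
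a subsequence along which
\begin{align*}
&\mu_\ab\to\mu_\beta&&\text{weakly in }\LT2V,\\
&\phi_\ab\to\phi_\beta&&\text{weakly in }\HT H\cap\LT2W,\\
&\sigma_\ab\to\sigma_\beta&&\text{weakly in }\HT{V^*}\cap\LT2V,\\
&\xi_\ab\to\xi_\beta&&\text{weakly in }\LT2H,\\
&\alpha\mu_\ab\to0&&\text{weakly in }\HT{V^*}\text{ and strongly in }\LT2V.
\end{align*}
Every such limit $(\mu_\beta,\phi_\beta,\sigma_\beta,\xi_\beta)$ solves
$(P_{0,\beta})$.
\end{theorem}

\begin{theorem}\label{TA2}
Fix $\beta\in(0,1)$. Assume \eqref{growth}, that $p$ is constant, and that for some
constant $C$
\begin{equation}\label{quartic}
F\in C^2(\R)\quad\text{and}\quad|F''(r)|\le C(1+r^2)\quad\text{for all }r\in\R.
\end{equation}
Then the solution of $(P_{0,\beta})$ is unique, and for all $\alpha\in(0,1)$
\begin{multline*}
\|\mu_\ab-\mu_\beta\|_{\LT2V}+\|\phi_\ab-\phi_\beta\|_{\LT\infty H\cap\LT2V}\\
+\|\sigma_\ab-\sigma_\beta\|_{\LT\infty H\cap\LT2V}\le c\,\alpha^{1/2}.
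\end{multline*}
\end{theorem}

The assumption that $p$ is constant is removed in Remark~\ref{Rp}.

We use the embeddings $V\subset L^6(\Omega)$ and $L^{6/5}(\Omega)\subset V^*$, and
three standard facts about $B$.
\begin{itemize}
\item[(a)] If $u\in\HT H$, $\zeta\in L^2(Q)$ and $\zeta\in B(u)$ a.e., then
$\int_\Omega\hB(u)$ is absolutely continuous in time, with derivative
$(\zeta,\dt u)$ \cite[Lemme~3.3]{Bre}.
\item[(b)] If $u_n\to u$ strongly and $\zeta_n\to\zeta$ weakly in $L^2(Q)$, with
$\zeta_n\in B(u_n)$ a.e., then $\zeta\in B(u)$ a.e.\ \cite[Prop.~2.5]{Bre}.
\item[(c)] If $u\in W$, $\zeta\in H$ and $\zeta\in B(u)$ a.e., then
$(\zeta,\Delta u)\le0$. Indeed, Jensen's inequality for the Neumann heat kernel
gives $(\zeta,e^{s\Delta}u-u)\le\int_\Omega\hB(e^{s\Delta}u)-\int_\Omega\hB(u)\le0$.
Divide by $s$ and let $s\searrow0$.
\end{itemize}
The next lemma is the usual energy argument, as in \cite{CGRS1}. We include its
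proof for completeness.

\begin{lemma}\label{Lem}
Let $\alpha,\beta\in(0,1)$. Suppose either that $\alpha$ is fixed, or that $\beta$
is fixed and \eqref{growth} holds. Then the solution of $(P_\ab)$ satisfies
\begin{multline}\label{bound}
\alpha^{1/2}\|\mu\|_{\LT\infty H}+\|\mu\|_{\LT2V}
+\beta^{1/2}\|\dt\phi\|_{\LT2H}+\|\phi\|_{\LT\infty V\cap\LT2W}\\
+\|\xi\|_{\LT2H}+\|\eta\|_{\HT{V^*}}
+\|\sigma\|_{\HT{V^*}\cap\LT\infty H\cap\LT2V}\le c.
\end{multline}
Let the other coefficient tend to zero along a sequence for which the solutions
converge weakly in $L^2(Q)^4$ and their $\phi$-components converge strongly in
$L^2(Q)$. Then the limit solves the limit problem.
\end{lemma}

\begin{proof}
Test \eqref{E1}, \eqref{E2}, \eqref{E3} by $\mu$, $\dt\phi$, $\sigma$. By (a),
\[
\frac d{dt}\int_\Omega\Bigl(\frac\alpha2\mu^2+\frac12|\nabla\phi|^2+F(\phi)
+\frac12\sigma^2\Bigr)
+\int_\Omega\Bigl(|\nabla\mu|^2+\beta|\dt\phi|^2+|\nabla\sigma|^2
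+p(\phi)(\sigma-\mu)^2\Bigr)=0.
\]
All integrands are nonnegative, so the first integral is bounded in
$L^\infty(0,T)$ and the second in $L^1(0,T)$. Since $p$ is bounded, $R$ is bounded
in $L^2(Q)$. Equations \eqref{E1} and \eqref{E3} then bound $\eta$ and $\sigma$ in
$\HT{V^*}$. Hence $\phi=\eta-\alpha\mu$ has bounded mean, and Poincar\'e's
inequality bounds it in $\LT\infty V$.

To bound $\mu$ in $\LT2V$, it remains to bound $\int_\Omega\mu$ in $L^2(0,T)$. This
is clear if $\alpha$ is fixed. Under \eqref{growth}, each $s\in B(r)$ lies between
$B^0(r-\delta)$ and $B^0(r+\delta)$ for all $\delta>0$, so
$|s|\le C_B(\hB(r)+1)$ by continuity of $\hB$. Thus $\|\xi\|_1\le c$, and
integrating \eqref{E2} over $\Omega$ gives
$|\int_\Omega\mu|\le c(1+\beta\|\dt\phi\|)$, as required.

Now \eqref{E2} bounds $-\Delta\phi+\xi$ in $L^2(Q)$. By (c), both summands are
bounded there, and elliptic regularity completes the proof of \eqref{bound}.

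For the last assertion, \eqref{bound} gives weak or weak star convergence in all
the spaces in the definition of a solution. This handles the linear terms and
\eqref{E4}. Strong convergence of $\phi$ gives that of $\pi(\phi)$, and that of
$p(\phi)v$ in $L^2(Q)$ for each $v\in L^2(Q)$. So $R$ converges weakly to the right
limit. The inclusion in \eqref{E2} is preserved by (b).
\end{proof}

In what follows, when two solutions carry the indices $1$ and $2$, a letter without
index denotes their difference: $\phi=\phi_1-\phi_2$, $R=R_1-R_2$, and so on.

\section{Proofs of Theorems \ref{TB1} and \ref{TB2}}\label{S3}

Fix $\alpha\in(0,1)$ with $\alpha L<1$.

\step{Comparison of two solutions}
Take any solutions of $(P_{\alpha,\beta_1})$ and $(P_{\alpha,\beta_2})$, where
$\beta_1,\beta_2\in[0,1)$, and put $r:=\dt(\beta_1\phi_1-\beta_2\phi_2)$. In this
step, $c$ may also depend on a bound $K$ for $\|\sigma_1-\mu_1\|_{\LT\infty H}$,
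but not on $\beta_1,\beta_2$.

Since $\alpha\mu=\eta-\phi$, the difference of the equations \eqref{E2} is
\[
\phi-\alpha\Delta\phi+\alpha\xi+\alpha\bigl(\pi(\phi_1)-\pi(\phi_2)\bigr)
=\eta-\alpha r.
\]
Test it by $\phi$. As $B$ is monotone,
$(1-\alpha L)\|\phi\|^2+\alpha\|\nabla\phi\|^2\le(\|\eta\|+\|r\|)\|\phi\|$.
Therefore
\begin{equation}\label{ell}
\|\phi\|_V+\|\mu\|\le c\,(\|\eta\|+\|r\|)\quad\text{a.e. in }(0,T).
\end{equation}
From $R=p(\phi_2)(\sigma-\mu)+(p(\phi_1)-p(\phi_2))(\sigma_1-\mu_1)$ we get
\[
\|R\|_*\le c\|R\|_{6/5}\le c\,(\|\sigma\|+\|\mu\|+K\|\phi\|_3)
\le c\,(\|\eta\|+\|\sigma\|+\|r\|).
\]
Now test the differences of \eqref{E1} and of \eqref{E3} by $\eta$ and $\sigma$:
\begin{align*}
\frac12\frac d{dt}\bigl(\|\eta\|^2+\|\sigma\|^2\bigr)
+\frac1\alpha\|\nabla\eta\|^2+\|\nabla\sigma\|^2
&=\frac1\alpha(\nabla\phi,\nabla\eta)+(R,\eta-\sigma)\\
&\le c\,(\|\eta\|+\|\sigma\|+\|r\|)(\|\eta\|_V+\|\sigma\|_V).
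\end{align*}
We have $\eta(0)=\sigma(0)=0$. Young's inequality and Gronwall's lemma bound $\eta$
and $\sigma$. Then \eqref{ell} bounds $\phi$, and hence $\mu=(\eta-\phi)/\alpha$.
The result is
\begin{equation}\label{compB}
\|(\eta,\sigma)\|_{\LT\infty H\cap\LT2V}+\|(\phi,\mu)\|_{\LT2V}
\le c\,\|r\|_{\LT2H}.
\end{equation}

\step{Conclusion}
We apply \eqref{compB} three times.

If $\beta_1=\beta_2=0$, then $r=0$. So $\mu,\phi,\sigma$ vanish, and so does $\xi$
by \eqref{E2}. This is uniqueness for $(P_{\alpha,0})$.

If $\beta_1,\beta_2>0$, then \eqref{bound} gives a uniform $K$ and
$\|r\|_{\LT2H}\le c(\beta_1^{1/2}+\beta_2^{1/2})$. So $\phi_\ab$ is Cauchy in
$\LT2V$ as $\beta\searrow0$. By Lemma~\ref{Lem}, every weak limit point solves
$(P_{\alpha,0})$, and by uniqueness the whole family converges. The convergences
listed in Theorem~\ref{TB1} follow from \eqref{bound}.

If $\beta_1=\beta>0$ and $\beta_2=0$, then \eqref{bound} again gives a uniform $K$,
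and $\|r\|_{\LT2H}\le c\beta^{1/2}$. This is the estimate of
Theorem~\ref{TB2}.\qed

\section{Proofs of Theorems \ref{TA1} and \ref{TA2}}\label{S4}

Fix $\beta\in(0,1)$ and assume \eqref{growth}.

\step{Proof of Theorem \ref{TA1}}
By \eqref{bound}, $\phi_\ab$ is bounded in $H^1(Q)$, hence relatively compact in
$L^2(Q)$. Lemma~\ref{Lem} therefore gives the first four convergences along a
subsequence and shows that every limit solves $(P_{0,\beta})$. Finally,
$\alpha\mu_\ab=\eta_\ab-\phi_\ab$ is bounded in $\HT{V^*}$ and tends to zero in
$\LT2V$.\qed

\medskip
From now on, $p$ is constant and \eqref{quartic} holds. Then $\hB$ is $C^1$, so
$\xi+\pi(\phi)=F'(\phi)$ for every solution.

\step{The quasi-steady chemical potential}
For $(\phi,\sigma)\in V\times H$, let $M(\phi,\sigma)$ be the unique $m\in V$ such
that
\begin{equation}\label{defM}
\beta(\nabla m,\nabla v)+\bigl((1+\beta p)m,v\bigr)
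=(\nabla\phi,\nabla v)+\bigl(F'(\phi)+\beta p\sigma,v\bigr)
\quad\text{for all }v\in V.
\end{equation}
The left-hand side defines an isomorphism $A:V\to V^*$, and explicitly
\[
M(\phi,\sigma)=\beta^{-1}\phi
+A^{-1}\bigl(F'(\phi)-(\beta^{-1}+p)\phi+\beta p\sigma\bigr).
\]
Let $m_i=M(\phi_i,\sigma_i)$ with $\|\phi_i\|_V\le K$ for $i=1,2$. By
\eqref{quartic},
\[
\|F'(\phi_1)-F'(\phi_2)\|_{6/5}\le c\,\|1+\phi_1^2+\phi_2^2\|_3\,\|\phi\|
\le c\,(1+K^2)\|\phi\|.
\]
Thus $\|m-\beta^{-1}\phi\|_V\le c(\|\phi\|+\|\sigma\|_*)$, with $c$ now depending
on $K$. In particular,
\begin{equation}\label{lip}
\|m\|\le c\,(\|\phi\|+\|\sigma\|_*),\qquad
\|m\|_V\le c\,(\|\phi\|_V+\|\sigma\|).
\end{equation}

\step{Distance from the quasi-steady value}
Consider one solution of $(P_\ab)$, with $\alpha\in[0,1)$. Put $m:=M(\phi,\sigma)$
and $e:=\mu-m$. Multiply \eqref{E1} by $\beta$, replace $\beta\dt\phi$ by means of
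\eqref{E2}, and subtract \eqref{defM}. This gives
\begin{equation}\label{relax}
\beta\langle\dt(\alpha\mu),v\rangle+\beta(\nabla e,\nabla v)
+\bigl((1+\beta p)e,v\bigr)=0\quad\text{for all }v\in V.
\end{equation}
If $\alpha=0$, then $e=0$. Let $\alpha>0$. By \eqref{bound}, we can apply
\eqref{lip} with a uniform $K$ to the values of $(\phi,\sigma)$ at two times $s<t$.
We find that $m\in C^0([0,T];V)$ and
\[
\|m(t)-m(s)\|\le c\int_s^t\bigl(\|\dt\phi\|+\|\dt\sigma\|_*\bigr).
\]
Hence $m\in\HT H$, and $\|\dt m\|_{\LT2H}\le c$ by \eqref{bound}. So $e$ belongs to
$\HT{V^*}\cap\LT2V$, and the choice $v=e$ in \eqref{relax} yields
\[
\frac{\alpha\beta}2\frac d{dt}\|e\|^2+\beta\|\nabla e\|^2+\|e\|^2
\le-\alpha\beta(\dt m,e)\le\frac12\|e\|^2+\frac{\alpha^2}2\|\dt m\|^2.
\]
Integrating in time, we obtain
\begin{equation}\label{defect}
\|e\|_{\LT2V}\le c\bigl(\alpha^{1/2}\|\mu_0-M(\phi_0,\sigma_0)\|+\alpha\bigr)
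\le c\,\alpha^{1/2}.
\end{equation}

\step{Conclusion of the proof of Theorem \ref{TA2}}
Let index $1$ denote a solution of $(P_\ab)$ with $\alpha\in[0,1)$, and index $2$ a
solution of $(P_{0,\beta})$. For the moment, $c$ may depend on a bound $K$ for both
$\phi_i$ in $\LT\infty V$. Since $e_2=0$, we have $\mu=m+e_1$, and \eqref{lip}
gives
\[
\|\mu\|+\|R\|\le c\,(\|\phi\|+\|\sigma\|+\|e_1\|).
\]
Test the differences of \eqref{E2} and of \eqref{E3} by $\phi$ and $\sigma$:
\begin{align}
\frac12\frac d{dt}\bigl(\beta\|\phi\|^2+\|\sigma\|^2\bigr)
+\|\nabla\phi\|^2+\|\nabla\sigma\|^2
&\le L\|\phi\|^2+(\mu,\phi)-(R,\sigma)\label{last}\\
&\le c\,\bigl(\|\phi\|^2+\|\sigma\|^2+\|e_1\|^2\bigr).\notag
\end{align}
We have $\phi(0)=\sigma(0)=0$. Gronwall's lemma bounds $\phi$ and $\sigma$, and the
second inequality in \eqref{lip} then bounds $\mu=m+e_1$:
\begin{equation}\label{compA}
\|(\phi,\sigma)\|_{\LT\infty H\cap\LT2V}+\|\mu\|_{\LT2V}\le c\,\|e_1\|_{\LT2V}.
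\end{equation}
For $\alpha=0$ the right-hand side vanishes, which proves uniqueness. The solution
of $(P_{0,\beta})$ is therefore the limit found in Theorem~\ref{TA1}, and it
inherits the bounds in \eqref{bound}. So $K$ can be chosen uniformly, and for
$\alpha>0$ the error estimate follows from \eqref{compA} and \eqref{defect}.\qed

\begin{remark}\label{Rp}
Theorem~\ref{TA2} holds for every $p$ satisfying \eqref{hp}. Define $M$ by
\eqref{defM} with $p(\phi)$ in place of $p$. We check \eqref{lip} when
$\|\phi_i\|_V+\|\sigma_i\|\le K$. Testing \eqref{defM} by $m_i$ gives
$\|m_i\|_V\le c$. The difference $m=m_1-m_2$ satisfies
\[
\beta(\nabla m,\nabla v)+\bigl((1+\beta p(\phi_1))m,v\bigr)
=(\nabla\phi,\nabla v)+(h,v)+\beta\bigl(\sigma,p(\phi_1)v\bigr),
\]
where $h:=F'(\phi_1)-F'(\phi_2)+\beta(p(\phi_1)-p(\phi_2))(\sigma_2-m_2)$. Here
$|h|\le g|\phi|$ for a function $g$ with $\|g\|\le c$, so
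$\|h\|_{6/5}\le c\|\phi\|_V$ and $\|h\|_1\le c\|\phi\|$. The choice $v=m$ gives the
second inequality in \eqref{lip}. For the first, let $v\in W$ solve
$-\beta\Delta v+(1+\beta p(\phi_1))v=m$. Elliptic regularity and the embedding
$W\subset L^\infty(\Omega)$ give
$\|\Delta v\|+\|v\|_\infty+\|p(\phi_1)v\|_V\le c\|m\|$. Hence
\[
\|m\|^2=-(\phi,\Delta v)+(h,v)+\beta\bigl(\sigma,p(\phi_1)v\bigr)
\le c\,(\|\phi\|+\|\sigma\|_*)\|m\|.
\]
The proof of \eqref{defect} is unchanged. In \eqref{last} we now have
$R=p(\phi_1)(\sigma-\mu)+(p(\phi_1)-p(\phi_2))(\sigma_2-\mu_2)$. The second summand
contributes at most
\[
c\,\|\sigma_2-\mu_2\|_3\|\phi\|\,\|\sigma\|_6
\le\tfrac12\|\sigma\|_V^2+c\,\|\sigma_2-\mu_2\|_V^2\|\phi\|^2.
\]
Let $K$ also bound $\sigma_1,\sigma_2$ in $\LT\infty H$ and $\sigma_2-\mu_2$ in
$\LT2V$. Then Gronwall's lemma again gives \eqref{compA}, and the proof ends as
before.
\end{remark}

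\end{document}
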